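\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\vc}[1]{\mathbf{#1}}

\begin{document}

\title{An elementary proof of the Entropy Power Inequality for the
$\star$-convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf English abstract}:
Johnson and Vignat proved an Entropy Power Inequality whose extremal
distributions are the Student-$r$ maximisers of R\'{e}nyi entropy. Their
argument assumes the classical Entropy Power Inequality and its case of
equality. We give a short proof which assumes neither. Its main step is an
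inequality of H\"{o}lder type, found by differentiating one monotone function
of a real variable. This holds for arbitrary densities, so no smoothing or
passage to a limit is needed.

{\bf French title}: Une preuve \'{e}l\'{e}mentaire de l'in\'{e}galit\'{e} de la
puissance entropique pour la $\star$-convolution.

{\bf French abstract}:
Johnson et Vignat ont \'{e}tabli une in\'{e}galit\'{e} de la puissance
entropique dont les lois extr\'{e}males sont les lois de Student-$r$. Leur
argument suppose connus l'in\'{e}galit\'{e} classique et son cas
d'\'{e}galit\'{e}. Nous donnons une preuve courte qui s'en dispense. L'\'{e}tape
principale est une in\'{e}galit\'{e} de type H\"{o}lder, obtenue en
d\'{e}rivant une seule fonction monotone. Elle vaut pour des densit\'{e}s
quelconques, sans r\'{e}gularisation ni passage \`{a} la limite.

{\bf Keywords}: Entropy Power Inequality, normal scores, R\'{e}nyi entropy,
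Student-$r$ distribution

{\bf Mathematics Subject Classification}: Primary 94A17; Secondary 60E15

\section{Introduction} \label{sec:intro}

How much analysis is needed to show that addition increases the Shannon entropy
$$ H(\vc{X}) = -\int f(\vc{x}) \log f(\vc{x}) \, d\vc{x} $$
of independent random vectors least when they are Gaussian? The question also
arises for the R\'{e}nyi entropy $H_q(f) = (1-q)^{-1} \log \int f^q$. For
$q>1$, Johnson and Vignat \cite[Theorem 2.4]{jv} found an operation, the
$\star$-convolution, under which the maximisers of $H_q$ take over the
extremal role of the Gaussians. They reduce their theorem to the classical
Entropy Power Inequality, which carries nearly all of its difficulty. This
paper proves the whole result by elementary means.
\begin{enumerate}
\item The classical inequality is usually reached through a heat flow, the
sharp form of Young's inequality, or a transport diffeomorphism. In Lemma
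\ref{lem:holder} we replace these by a bound on a single integral over the
real line.
\item Entropy then enters through one use of Jensen's inequality. Proposition
\ref{prop:lieb} does this in every dimension, and reads off the case of
equality from the first coordinate alone.
\item In Theorem \ref{thm:epi} we deduce the result of \cite{jv}. The reduction
is the one found there, condensed to one application of data processing.
\end{enumerate}
We begin by recalling the maximisers. From now on the dimension $n$ and the
index $q>1$ are fixed, and
$$ m = n + 2q/(q-1). $$
Covariance matrices are taken to be positive definite, $|\vc{C}|$ is the
determinant of $\vc{C}$, and $\vc{Z}_{\vc{C}}$ is a centred Gaussian vector with
covariance $\vc{C}$.
\begin{definition}
Let $\vc{R}_{q,\vc{C}}$ denote a random vector with the Student-$r$ density
$$ g_{q,\vc{C}}(\vc{x}) = A \left( 1 - \vc{x}^T (m\vc{C})^{-1} \vc{x}
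\right)_+^{1/(q-1)}, $$
where $A$ is the normalizing constant. We call such vectors $q$-R\'{e}nyi.
\end{definition}
The name is explained by the following result of Costa, Hero and Vignat
\cite{chv}.
\begin{proposition} \label{prop:max}
The density $g_{q,\vc{C}}$ is the only maximiser of $H_q$ among densities with
mean $\vc{0}$ and covariance $\vc{C}$.
\end{proposition}
\begin{proof} This is given in Section \ref{sec:max}. \end{proof}

For real $k>0$, the notation $U \sim \chi_k$ means that $U$ has density
proportional to $r^{k-1} e^{-r^2/2}$ on $r>0$, so that $\ep U^2 = k$. We need
two facts linking these variables to $\vc{R}_{q,\vc{C}}$. The first is the
classical polar factorization, and the second is implicit in \cite{jv}.
\begin{proposition} \label{prop:rep} \mbox{}
\begin{enumerate}
\item {\bf Factorization.} Let $\vc{Z} = \vc{Z}_{m\vc{C}}$ and
$V \sim \chi_{m-n}$ be independent, and put
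$\rho = (\vc{Z}^T (m\vc{C})^{-1} \vc{Z} + V^2)^{1/2}$. Then $\rho$ and
$\vc{Z}/\rho$ are independent, $\rho \sim \chi_m$ and
$\vc{Z}/\rho \sim \vc{R}_{q,\vc{C}}$.
\item {\bf Cancellation.} If $U \sim \chi_m$ is independent of $\vc{S}$, then
$U\vc{S} \sim \vc{Z}_{m\vc{C}}$ if and only if $\vc{S} \sim \vc{R}_{q,\vc{C}}$.
\end{enumerate}
In particular, $\vc{R}_{q,\vc{C}}$ has mean $\vc{0}$ and covariance $\vc{C}$.
\end{proposition}
\begin{proof} This is given in Section \ref{sec:rep}. \end{proof}

\section{$\star$-convolution and entropy power} \label{sec:epi}

In this section we state the theorem of Johnson and Vignat, and derive it from
Proposition \ref{prop:lieb} below.

Write $D(\vc{X} \| \vc{Y})$ for the relative entropy between the laws of
$\vc{X}$ and $\vc{Y}$. When $\vc{X}$ has mean $\vc{0}$ and covariance $\vc{K}$,
its entropy is well defined in $[-\infty,\infty)$, with the value $-\infty$ if
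there is no density, and its entropy power is
\begin{equation} \label{eq:power}
N(\vc{X}) = \frac{e^{2H(\vc{X})/n}}{2\pi e}
= |\vc{K}|^{1/n} \exp \left( -2 D(\vc{X} \| \vc{Z}_{\vc{K}})/n \right).
\end{equation}
We use two textbook consequences of Jensen's inequality (see \cite{cover,kl}).
The first is data processing: $D(\vc{X} \| \vc{Y})$ does not increase when both
vectors are passed through the same Markov kernel. The second is that mutual
information is strictly positive for dependent variables.

The next two definitions are taken from \cite{jv}.
\begin{definition}
For a random vector $\vc{T}$ and an independent $W \sim \chi_m$, set
$$ d(\vc{T} | \vc{R}_{q,\vc{C}}) = D( W \vc{T} \| \vc{Z}_{m\vc{C}}). $$
\end{definition}
\begin{definition} \label{def:star}
Let $\vc{S}$ and $\vc{T}$ have covariances $\vc{C}_{\vc{S}}$ and
$\vc{C}_{\vc{T}}$, with sum $\vc{C}$. Take $U, U' \sim \chi_m$ and
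$V \sim \chi_{m-n}$, independent of each other and of $(\vc{S},\vc{T})$, and set
$$ \vc{S} \star \vc{T} =
\frac{\vc{M}}{\sqrt{\vc{M}^T (m\vc{C})^{-1} \vc{M} + V^2}},
\qquad \mbox{where } \vc{M} = U \vc{S} + U' \vc{T}. $$
\end{definition}
The classical Entropy Power Inequality asserts that for independent $\vc{X}$
and $\vc{Y}$,
\begin{equation} \label{eq:epi}
N(\vc{X} + \vc{Y}) \geq N(\vc{X}) + N(\vc{Y}).
\end{equation}
It goes back to Shannon \cite{shannon}, and was proved using Fisher information
by Stam \cite{stam} and Blachman \cite{blachman}. Later proofs include those of
Lieb \cite{lieb} by Young's inequality, Verd\'{u} and Guo \cite{verdu} by
estimation theory, and Lehec \cite{lehec} by stochastic calculus. The simplest
that we know, and the closest to ours, is the transport proof of Rioul
\cite{rioul,rioul2}, which we discuss at the end of Section \ref{sec:scores}.
We do not assume (\ref{eq:epi}), but obtain it on the way to the following
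result.
\begin{theorem}[Johnson and Vignat] \label{thm:epi}
Let $\vc{S}$ and $\vc{T}$ be independent random vectors in $\re^n$ with mean
$\vc{0}$ and covariances $\vc{C}_{\vc{S}}$ and $\vc{C}_{\vc{T}}$, and let
$\vc{C} = \vc{C}_{\vc{S}} + \vc{C}_{\vc{T}}$. Then
\begin{multline} \label{eq:main}
|\vc{C}|^{1/n} \exp\left( -2 d(\vc{S} \star \vc{T} | \vc{R}_{q,\vc{C}})/n \right) \\
\geq |\vc{C}_{\vc{S}}|^{1/n}
\exp\left( -2 d(\vc{S} | \vc{R}_{q,\vc{C}_{\vc{S}}})/n \right)
+ |\vc{C}_{\vc{T}}|^{1/n}
\exp\left( -2 d(\vc{T} | \vc{R}_{q,\vc{C}_{\vc{T}}})/n \right).
\end{multline}
Apart from the trivial case $0=0$, in which all three distances are infinite,
equality holds exactly when $\vc{S}$ and $\vc{T}$ are $q$-R\'{e}nyi and
$\vc{C}_{\vc{S}}$ is a multiple of $\vc{C}_{\vc{T}}$.
\end{theorem}
\begin{proof}
Put $\vc{X} = U\vc{S}$ and $\vc{Y} = U'\vc{T}$. These are independent and
centred, with covariances $m\vc{C}_{\vc{S}}$ and $m\vc{C}_{\vc{T}}$. By
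(\ref{eq:power}), the right side of (\ref{eq:main}) is
$(N(\vc{X}) + N(\vc{Y}))/m$. With $W \sim \chi_m$ independent of everything
else, the Markov kernel
$$ \vc{z} \mapsto W \vc{z} \big/ \sqrt{\vc{z}^T (m\vc{C})^{-1} \vc{z} + V^2} $$
sends $\vc{X}+\vc{Y}$ to $W(\vc{S} \star \vc{T})$, and preserves the law of
$\vc{Z}_{m\vc{C}}$ by Proposition \ref{prop:rep}.1. Hence
\begin{equation} \label{eq:dp}
d(\vc{S} \star \vc{T} | \vc{R}_{q,\vc{C}}) \leq
D(\vc{X} + \vc{Y} \| \vc{Z}_{m\vc{C}}),
\end{equation}
so the left side of (\ref{eq:main}) is at least $N(\vc{X}+\vc{Y})/m$. It
therefore suffices to prove (\ref{eq:epi}).

If $N(\vc{X}) = N(\vc{Y}) = 0$ there is nothing to prove. If just one of them
vanishes, say $N(\vc{Y})$, then (\ref{eq:epi}) holds strictly. Indeed
$H(\vc{X}+\vc{Y}) - H(\vc{X})$ is then the mutual information of
$\vc{X}+\vc{Y}$ and $\vc{Y}$, which are correlated. Otherwise, define $a,b>0$ by
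$$ a^2 = \frac{N(\vc{X})}{N(\vc{X}) + N(\vc{Y})}, \qquad b^2 = 1 - a^2. $$
Both $\vc{X}/a$ and $\vc{Y}/b$ have entropy power $N(\vc{X}) + N(\vc{Y})$, so
Proposition \ref{prop:lieb}, applied to this pair, gives (\ref{eq:epi}).

Now suppose that the two sides of (\ref{eq:main}) are equal and nonzero. We
must be in the last case, with equality in Proposition \ref{prop:lieb}. For a
unit vector $\theta$, the variable $\theta^T \vc{S}$ has mean zero and positive
variance, so takes each sign with positive probability. Since $U$ has a
positive density on $(0,\infty)$, the law of
$\theta^T \vc{X} = U \theta^T \vc{S}$ charges every set of positive Lebesgue
measure. Its density is thus positive almost everywhere, and the same is true
of $\theta^T \vc{Y}$. By Proposition \ref{prop:lieb}, $\vc{X}/a$ and $\vc{Y}/b$
are Gaussian with the same covariance. So
$\vc{C}_{\vc{S}}/a^2 = \vc{C}_{\vc{T}}/b^2$, and $\vc{S}$ and $\vc{T}$ are
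$q$-R\'{e}nyi by Proposition \ref{prop:rep}.2.

Conversely, if $\vc{S}$ and $\vc{T}$ are $q$-R\'{e}nyi then $\vc{X}$, $\vc{Y}$
and $\vc{X}+\vc{Y}$ are Gaussian, so by (\ref{eq:dp}) all three distances
vanish. For proportional covariances we have
$|\vc{C}|^{1/n} = |\vc{C}_{\vc{S}}|^{1/n} + |\vc{C}_{\vc{T}}|^{1/n}$, which is
equality in (\ref{eq:main}).
\end{proof}

\begin{remark}
The case $0=0$ is left tacit in \cite{jv}, but has to be excluded, even for
vectors with densities. Let $\vc{S}$ and $\vc{T}$ be bounded, with a common
radial density giving mass $1/\log\log(1/\epsilon)$ to the centred ball of
radius $\epsilon$, for small $\epsilon$. Let $P$ and $Q$ be the laws of
$W(\vc{S} \star \vc{T})$ and $\vc{Z}_{m\vc{C}}$, and let $B$ be the centred ball
of radius $2\epsilon$. Restricting to the event $U,U',W \leq 1 \leq V$ shows
that $P(B) \geq c/(\log\log(1/\epsilon))^2$ with $c>0$, whereas
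$Q(B) = O(\epsilon^n)$. Since $D(P \| Q) \geq P(B) \log(1/Q(B)) - \log 2$, we get
$D(P \| Q) = \infty$. So the left side of (\ref{eq:main}) vanishes, and hence so
does the right.
\end{remark}

\section{Normal scores and a H\"{o}lder-type inequality} \label{sec:scores}

In this section we prove Proposition \ref{prop:lieb}, without using any result
of the previous sections. We fix $a,b>0$ with $a^2+b^2=1$, and write $\phi$ and
$\Phi$ for the standard normal density and distribution function.
\begin{definition}
Let $f$ be a probability density on $\re$, with distribution function $F$. Its
normal score is the function $u = \Phi^{-1} \circ F$ on the open interval
$I_f = \{0<F<1\}$, extended by zero outside $I_f$.
\end{definition}
Observe that $f=0$ almost everywhere outside $I_f$. On $I_f$ the function $u$ is
nondecreasing and locally absolutely continuous, with $u' = f/\phi(u)$ almost
everywhere. If $X$ has density $f$, then $F(X)$ is uniform, so $u(X)$ is
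standard normal.
\begin{lemma} \label{lem:holder}
Let $f$ and $g$ be any probability densities on $\re$, with normal scores $u$
and $v$. For every $s \in \re$, writing $x = as+bt$ and $y = bs-at$,
\begin{equation} \label{eq:holder}
J(s) := \int_{\re} f(x)^{b^2} g(y)^{a^2} e^{ab \, u(x) v(y)} \, dt \leq 1.
\end{equation}
If $f>0$, $g>0$ and $J=1$ almost everywhere, then $f$ and $g$ are normal
densities with the same variance.
\end{lemma}
\begin{proof}
Only the interval of those $t$ with $x \in I_f$ and $y \in I_g$ contributes to
$J(s)$. There $\Phi(bu(x) - av(y))$ is a nondecreasing function of $t$ with
values in $[0,1]$, so its derivative has integral at most $1$. By the
arithmetic-geometric mean inequality, for almost every such $t$,
\begin{align}
\frac{d}{dt} \Phi(bu - av) & = \phi(bu-av) \left( b^2 u' + a^2 v' \right)
\nonumber \\
& \geq \phi(bu-av) \left( \frac{f}{\phi(u)} \right)^{b^2}
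\left( \frac{g}{\phi(v)} \right)^{a^2}
= f^{b^2} g^{a^2} e^{ab \, uv}, \label{eq:amgm}
\end{align}
where $f,u,u'$ are evaluated at $x$ and $g,v,v'$ at $y$. This proves
(\ref{eq:holder}).

Under the further hypotheses, $I_f = I_g = \re$ and (\ref{eq:amgm}) is an
equality for almost every $(s,t)$. That is, $u'(x) = v'(y)$ for almost every
$(x,y)$, so $u'$ and $v'$ are almost everywhere equal to one constant. Thus $u$
and $v$ are affine with the same slope, which is the second claim.
\end{proof}

Without the exponential factor, H\"{o}lder's inequality would bound the
integral in (\ref{eq:holder}) by $a^{-a^2} b^{-b^2} > 1$. The factor lowers this
constant to $1$. It costs nothing in the next proof, because its logarithm has
mean zero for independent variables. The result is Lieb's form \cite{lieb} of
(\ref{eq:epi}).
\begin{proposition} \label{prop:lieb}
For independent random vectors $\vc{X}$ and $\vc{Y}$ in $\re^n$ with finite
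second moments and finite entropies,
\begin{equation} \label{eq:lieb}
H(a\vc{X} + b\vc{Y}) \geq a^2 H(\vc{X}) + b^2 H(\vc{Y}).
\end{equation}
Suppose that equality holds, and that $\theta^T \vc{X}$ and $\theta^T \vc{Y}$ have
almost everywhere positive densities for each unit vector $\theta$. Then
$\vc{X}$ and $\vc{Y}$ are Gaussian with the same covariance.
\end{proposition}
\begin{proof}
Write the density of $\vc{X}$ as a product of conditional densities,
$f(\vc{x}) = \prod_i f_i(x_i | x_1, \ldots, x_{i-1})$, choosing versions which
are probability densities in $x_i$ for all $x_1,\ldots,x_{i-1}$. Let
$u_i(\vc{x})$ be the normal score of the $i$th factor, evaluated at $x_i$.
Define $g$, $g_i$ and $v_i$ from $\vc{Y}$ in the same way. Then $u_i(\vc{X})$ and
$v_i(\vc{Y})$ are independent standard normals, so their product has mean zero.

Let $k$ be the density of $\vc{M} = a\vc{X} + b\vc{Y}$, and consider
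$$ \Lambda = \frac{k(\vc{M})}{f(\vc{X})^{a^2} g(\vc{Y})^{b^2}}
\exp \Bigl( ab \sum_{i=1}^n u_i(\vc{X}) v_i(\vc{Y}) \Bigr). $$
The orthogonal substitution $\vc{x} = a\vc{s} + b\vc{t}$,
$\vc{y} = b\vc{s} - a\vc{t}$ has $a\vc{x} + b\vc{y} = \vc{s}$, and gives
$$ \ep \Lambda = \int k(\vc{s}) \int \prod_{i=1}^n
\left( f_i^{b^2} g_i^{a^2} e^{ab \, u_i v_i} \right) d\vc{t} \, d\vc{s}. $$
For fixed $\vc{s}$, the $i$th bracket depends only on $t_1, \ldots, t_i$, and as
a function of $t_i$ it is an integrand of the form (\ref{eq:holder}).
Integrating over $t_n, \ldots, t_1$ in turn, we find that
$\ep \Lambda \leq \ep J(M_1) \leq 1$, where $J$ is formed from $f_1$ and $g_1$.
Jensen's inequality now gives (\ref{eq:lieb}):
$$ a^2 H(\vc{X}) + b^2 H(\vc{Y}) - H(\vc{M}) = \ep \log \Lambda
\leq \log \ep J(M_1) \leq 0. $$

Equality forces $J(M_1) = 1$ almost surely. When $f_1$ and $g_1$ are positive
almost everywhere, so is the density of $M_1$, and hence $J=1$ almost
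everywhere. By Lemma \ref{lem:holder}, $X_1$ and $Y_1$ are normal with the same
variance. Orthogonal maps preserve entropy, so any unit vector $\theta$ can
serve as the first coordinate direction. Thus $\theta^T \vc{X}$ and
$\theta^T \vc{Y}$ are normal with the same variance for every $\theta$, which
completes the proof.
\end{proof}

\begin{remark}
The idea of applying the arithmetic-geometric mean inequality to the
derivatives of two monotone maps comes from Barthe's proof \cite{barthe} of
Young's inequality. Rioul \cite{rioul} used it for entropy, and obtained the
case of equality, as we do, from the constancy of these derivatives. In
\cite[Section VI]{rioul2} he also transports towards the Gaussian. This gives a
reverse inequality which, by an observation he credits to Nair, is equivalent
to (\ref{eq:lieb}). That calculation involves the same maps as
(\ref{eq:amgm}).

Our contribution is to extract the bound (\ref{eq:holder}), which involves no
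entropies and no regularity. The proofs in \cite{rioul,rioul2} rely on a formula
for the change of entropy under a diffeomorphism. They therefore smooth the
densities, construct a differentiable Kn\"{o}the map, and remove the smoothing
by a theorem on continuity of entropy under Gaussian perturbation. None of
these steps occurs above. Although $(u_1,\ldots,u_n)$ is the familiar
Kn\"{o}the--Rosenblatt transformation, we do not need it to be invertible, or
even continuous.

This matters for Theorem \ref{thm:epi}, because the case of equality in
\cite{rioul,rioul2} is proved for continuous positive densities, while
$U\vc{S}$ is confined to the cone generated by the support of $\vc{S}$. The
general case of equality in (\ref{eq:lieb}), without any moment assumption, is
established through de Bruijn's identity in \cite{gk,egk}.
\end{remark}

\appendix
\section{Proofs}

\subsection{The maximisers} \label{sec:max}

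We follow the convexity argument of \cite{chv}.
\begin{proof}[Proof of Proposition \ref{prop:max}]
Write $g = g_{q,\vc{C}}$ and
$p(\vc{x}) = A^{q-1}(1 - \vc{x}^T (m\vc{C})^{-1} \vc{x})$, so that
$g^{q-1} \geq p$, with equality where $g>0$. Let $f$ have mean $\vc{0}$ and
covariance $\vc{C}$, as $g$ does by Proposition \ref{prop:rep}. By convexity of
$r \mapsto r^q$,
$$ \int f^q - \int g^q \geq q \int g^{q-1}(f-g) \geq q \int p \, (f-g) = 0. $$
The first inequality is strict unless $f=g$ almost everywhere. Since $1-q<0$,
this is the assertion.
\end{proof}

\subsection{Factorization and cancellation} \label{sec:rep}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
1. After a linear change of variables we may suppose that $m\vc{C}$ is the
identity. The density of $(\vc{Z},V)$ is then proportional to
$v^{m-n-1} e^{-(\|\vc{z}\|^2+v^2)/2}$. First replace $v$ by
$r = (\|\vc{z}\|^2+v^2)^{1/2}$, with $v \, dv = r \, dr$. Then put
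$\vc{z} = r\vc{x}$, with $d\vc{z} = r^n d\vc{x}$. Since $m-n-2 = 2/(q-1)$, the
density of $(\vc{Z}/\rho,\rho)$ is proportional to the product
$$ \left( 1 - \|\vc{x}\|^2 \right)_+^{1/(q-1)} \cdot r^{m-1} e^{-r^2/2}. $$

2. By Part 1, $U \vc{R}_{q,\vc{C}} \sim \vc{Z}_{m\vc{C}}$ when the two factors are
independent. Since $\ep U^2 = m$, this also identifies the mean and covariance
of $\vc{R}_{q,\vc{C}}$. Conversely, if $U\vc{S} \sim \vc{Z}_{m\vc{C}}$, then by
independence $\vc{S}$ has finite moments of all orders, and for all vectors
$\theta$ and integers $j \geq 1$,
$$ \ep (\theta^T \vc{S})^j = \frac{\ep (\theta^T \vc{Z}_{m\vc{C}})^j}{\ep U^j}
= \ep (\theta^T \vc{R}_{q,\vc{C}})^j. $$
The variable $\theta^T \vc{R}_{q,\vc{C}}$ is bounded, so its law is determined by
its moments. Hence $\vc{S}$ and $\vc{R}_{q,\vc{C}}$ have the same one-dimensional
projections, and therefore the same law.
\end{proof}

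\begin{thebibliography}{99}

\bibitem{barthe} F.~Barthe.
Optimal Young's inequality and its converse: a simple proof.
{\em Geom. Funct. Anal.}, 8:234--242, 1998.

\bibitem{blachman} N.~M. Blachman.
The convolution inequality for entropy powers.
{\em IEEE Trans. Inform. Theory}, 11:267--271, 1965.

\bibitem{chv} J.~Costa, A.~Hero, and C.~Vignat.
On solutions to multivariate maximum $\alpha$-entropy problems.
{\em Lecture Notes in Computer Science}, 2683:211--226, 2003.

\bibitem{cover} T.~M. Cover and J.~A. Thomas.
{\em Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{egk} N.~El~Fartass, L.~Gavalakis, and I.~Kontoyiannis.
$L^1$ stability of the entropy power inequality in $\re^d$ without moment
assumptions. arXiv:2611.27790, 2026.

\bibitem{gk} L.~Gavalakis and I.~Kontoyiannis.
Conditions for equality and stability in Shannon's and Tao's entropy power
inequalities. arXiv:2509.14021, 2025.

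\bibitem{jv} O.~Johnson and C.~Vignat.
Some results concerning maximum R\'{e}nyi entropy distributions.
{\em Ann. Inst. H. Poincar\'{e} Probab. Statist.}, 43:339--351, 2007.
arXiv:math/0507400.

\bibitem{kl} S.~Kullback and R.~A. Leibler.
On information and sufficiency.
{\em Ann. Math. Statist.}, 22:79--86, 1951.

\bibitem{lehec} J.~Lehec.
Representation formula for the entropy and functional inequalities.
{\em Ann. Inst. H. Poincar\'{e} Probab. Statist.}, 49:885--899, 2013.

\bibitem{lieb} E.~H. Lieb.
Proof of an entropy conjecture of Wehrl.
{\em Comm. Math. Phys.}, 62:35--41, 1978.

\bibitem{rioul} O.~Rioul.
Yet another proof of the entropy power inequality.
{\em IEEE Trans. Inform. Theory}, 63:3595--3599, 2017.

\bibitem{rioul2} O.~Rioul.
Optimal transportation to the entropy-power inequality.
arXiv:1701.08534, 2017.

\bibitem{shannon} C.~E. Shannon.
A mathematical theory of communication.
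{\em Bell System Tech. J.}, 27:379--423, 623--656, 1948.

\bibitem{stam} A.~J. Stam.
Some inequalities satisfied by the quantities of information of Fisher and
Shannon. {\em Information and Control}, 2:101--112, 1959.

\bibitem{verdu} S.~Verd\'{u} and D.~Guo.
A simple proof of the entropy-power inequality.
{\em IEEE Trans. Inform. Theory}, 52:2165--2166, 2006.

\end{thebibliography}

\end{document}
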